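\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sm}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{The Master Action of Berkovits' Superstring Field Theory\\
Around a Classical Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We write open superstring field theory, with both the Neveu-Schwarz and the
Ramond sector, as a cubic theory on the interval of the Wess-Zumino-Witten
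parameter. The action contains no picture changing operator and solves the
classical Batalin-Vilkovisky master equation. It reduces to the actions of
Berkovits and of Kunitomo and Okawa, and it yields an explicit all-order master
action for Berkovits' theory on the minimal set of ghosts and antifields. We
then expand around a classical solution, which may have a Ramond component. The
master action for the fluctuations has exactly the original form, with a new
BRST operator and one additional derivation produced by the Ramond background.
\end{abstract}

\noindent{\bf Keywords:} String field theory

\section{Introduction}\label{first}

Classical solutions of open string field theory describe D-brane
configurations, so it is important to know the theory of fluctuations around
them. For the bosonic string \cite{Witten} the answer is complete. The action
for fluctuations is cubic with a shifted BRST operator, and the same is true of
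the Batalin-Vilkovisky (BV) master action. For the Neveu-Schwarz (NS) theory of
Berkovits \cite{Berkovits}, Kluso\v{n} \cite{Kluson} found the shifted BRST
operator from the equation of motion and argued that the action keeps its
form. Derivations at the level of the action can be found in
\cite{Marino,Kishimoto,Erler}. Kishimoto and Takahashi \cite{Kishimoto} also
treated Ramond fluctuations around an NS solution, using the action of
\cite{Michishita}, which has to be supplemented by a constraint.

Two things are missing from these results. The first is a true action for the
Ramond sector. Its equations of motion were given in \cite{BerkovitsR} and a
complete action in \cite{KO}, but that action is built from picture changing
operators tied to the original background and from an inverse operator defined
by a power series. The second is the master action. On the minimal set of
fields it is known for the free Berkovits theory \cite{KOSTZ} and to cubic order
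\cite{Torii}. Berkovits \cite{BerkovitsBV} proposed a description with
additional, constrained fields. Matsunaga and Nomura \cite{MN} obtained master
actions, including one on the minimal set, for the related large Hilbert space
$A_\infty$ action, whose vertices contain insertions of $\xi$. We know of no
all-order minimal solution for the Berkovits action itself.

Other formulations have both sectors and a master action. In the $A_\infty$
theories \cite{EOT,KS}, however, a shift of the background changes every
multi-string product by an infinite series. The democratic theory
\cite{Kroyter} is cubic, but it needs picture changing operators at the string
midpoint.

In this paper we supply both missing parts. We construct an algebra $\cB$ of
string fields depending on $t\in[0,1]$, with an action
\begin{equation}\label{action}
S_D[\bA]=-\int\Big(\frac12\,\bA\,\bd\bA+\frac13\,\bA^3\Big),
\qquad \bd=dt\,\partial_t+D ,
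\end{equation}
where $D=Q_B-\eta_0$ in the original background. We show that $S_D$ solves the
classical master equation, has the correct spectrum in both sectors, and reduces
to the actions of \cite{Berkovits} and \cite{KO}. Eliminating auxiliary fields
gives the minimal master action (\ref{W}) of Berkovits' theory. Our main result
is that for any solution $(g_s,\psi_s)$ of the NS and Ramond equations, with
$g_s$ connected to the identity,
\begin{equation}\label{main}
S_D[\bA_s+G^{-1}\tilde\bA G]=S_D[\bA_s]+S_{\tilde D}[\tilde\bA],
\qquad \tilde D=D+[\,g_s^{-1}Qg_s+\psi_s\,,\,\cdot\,] .
\end{equation}
The fields $\bA_s$ and $G$ are given in (\ref{As}). The identity is exact, and
it includes all ghosts and antifields.

Several ingredients come from earlier work. Combining $\partial_t$, $Q_B$ and
$\eta_0$ into one exterior derivative was the starting point of \cite{Kluson}.
The use of $Q_B-\eta_0$ on fields of all pictures is taken from \cite{Kroyter}.
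Our construction adapts the relation between Chern-Simons theory and the
Wess-Zumino-Witten (WZW) model \cite{EMSS}, in the form of an AKSZ model
\cite{AKSZ} on an interval with two boundary conditions (see for example
\cite{PSV}). Chiral fields have been described in one extra dimension in a
similar spirit \cite{Chiral}. The elimination of auxiliary fields is a homotopy
transfer \cite{Kajiura}, close to that for mapping cones \cite{FM}. What is new
here, as far as we know, is the choice of boundary conditions, the resulting
Ramond action, and the formulas (\ref{W}) and (\ref{main}). The recent quadratic
field equations of \cite{CMZ} and the cubic action of \cite{Erbin} use
multi-string fields, which we do not need.

Section \ref{second} collects the facts that we use. Section \ref{third}
constructs the action (\ref{action}), and section \ref{fourth} relates it to the
WZW-like actions. In section \ref{fifth} we prove (\ref{main}). Section
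\ref{sixth} discusses the scope of the results.

\section{Review of the theory with both sectors}\label{second}

Let $\cA=\bigoplus\cA_{n,p}$ be the star algebra of the large Hilbert space,
graded by ghost number $n$ and picture number $p$. The picture is an integer in
the NS sector and a half-integer in the Ramond sector. Elements of $\cA$ are
finite sums over $(n,p)$ with coefficients in a Grassmann algebra. We write
$[x,y]$ for the graded commutator and $\Tr$ for Witten's integral. The product
is associative, $\Tr$ is graded cyclic and supported on $\cA_{2,-1}$, and the
pairing $\Tr xy$ is nondegenerate. As is customary, we work with these algebraic
axioms and do not specify a topology on $\cA$.

It is convenient to allow a general kinetic operator from the start. By a
\emph{background} we mean an operator
\begin{equation}\label{D}
D=Q+\rho-\eta ,\qquad D^2=0,\qquad \Tr Dx=0 .
\end{equation}
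Here $Q,\rho,\eta$ are odd derivations of ghost number one and picture number
$0,-\frac12,-1$, and $Q$ and $\eta$ have no cohomology. Separating pictures in
$D^2=0$ gives
\begin{equation}\label{alg}
Q^2=\eta^2=0,\qquad \{Q,\rho\}=\{\eta,\rho\}=0,\qquad \{Q,\eta\}=\rho^2 .
\end{equation}
The original background is $Q=Q_B$, $\rho=0$, $\eta=\eta_0$. Both $Q_B$ and
$\eta_0$ have trivial cohomology in the large Hilbert space.

Let $g(t)\in\cA_{0,0}$ be a path of invertible fields from $1$ to $g$, and put
$A_t=\dot gg^{-1}$ and $A_\eta=(\eta g)g^{-1}$. For $\rho=0$ the Berkovits
action can be written as \cite{Erler,KO}
\begin{equation}\label{WZW}
S_{\rm WZW}=\int_0^1dt\,\Tr\big[g^{-1}\dot g\;\eta(g^{-1}Qg)\big]
=-\int_0^1dt\,\Tr\big[A_t\,QA_\eta\big].
\end{equation}
Its variation is $-\Tr[A_\delta\,QA_\eta]$ at $t=1$, where
$A_\delta=\delta g\,g^{-1}$. With a Ramond field $\psi\in\cA_{1,-1/2}$ the
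equations of motion are
\begin{equation}\label{eom}
D(A+\psi)+(A+\psi)^2=0,\qquad A=g^{-1}Qg .
\end{equation}
For $\rho=0$ they read $\eta A=\psi^2$, $Q\psi+[A,\psi]=0$ and $\eta\psi=0$.
These are the equations of \cite{BerkovitsR}, up to the normalization of $\psi$.

Only for the comparison with \cite{KO} we need the following facts about the
original background (see \cite{KO,EOT} and section 2 of \cite{Kunitomo}). There
is an odd operator $\Xi$ of ghost number $-1$ and picture number $1$ with
\begin{equation}\label{Xi}
\{\eta,\Xi\}=1,\qquad \Xi^2=0,\qquad \Tr(\Xi x)y=(-1)^x\Tr x\,\Xi y .
\end{equation}
The small Hilbert space product is $\sm{x,y}=(-1)^x\Tr x\,\Xi y$. The operator
$X=\{Q,\Xi\}$ is symmetric in this product, and there is an operator $Y$ with
$XYX=X$. Put $D_\eta=\eta-[A_\eta,\,\cdot\,]$ and
$F=(\eta\Xi+\Xi D_\eta)^{-1}$, so that $D_\eta F=F\eta$. The Kunitomo-Okawa
action is
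\begin{equation}\label{KO}
S_{\rm KO}=-\frac12\sm{\Psi,YQ\Psi}
-\int_0^1dt\,\Tr A_t\big(QA_\eta+(F(t)\Psi)^2\big),
\end{equation}
where $\Psi\in\cA_{1,-1/2}$ obeys $\eta\Psi=0$ and $XY\Psi=\Psi$.

\section{Geometrical formulation of the complete action}\label{third}

We first define the boundary conditions. Label $\cA_{n,p}$ by
\begin{equation}
u=n+p-\tfrac12,\qquad v=-p-\tfrac12 .
\end{equation}
Then $Q$ raises $u$ by one, $\eta$ raises $v$ by one, and $\rho$ raises both by
$\frac12$. For a product, $u(xy)=u(x)+u(y)+\frac12$, and likewise for $v$. The
trace pairs $(u,v)$ with $(-u,-v)$. We divide $\cA$ into five subspaces:
\begin{equation}\label{quad}
\begin{array}{ll}
\cV:\ u<0,\ v<0, &\qquad \cN_0:\ u\le0\le v,\ (u,v)\ne(0,0),\\[2pt]
\cV^*:\ u>0,\ v>0, &\qquad \cN_1:\ v\le0\le u,\ (u,v)\ne(0,0),
\end{array}
\end{equation}
and $\cR=\cA_{1,-1/2}$ at the origin. The trace pairs $\cV$ with $\cV^*$,
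$\cN_0$ with $\cN_1$, and $\cR$ with itself. Define
\begin{equation}\label{L}
\cL_0=\cV^*\oplus\cN_0\oplus(\cR\cap\ker Q),\qquad
\cL_1=\cV^*\oplus\cN_1\oplus(\cR\cap\ker\eta).
\end{equation}

We claim that \emph{each $\cL_k$ is closed under the product and under $D$, and
that $\Tr xy=0$ for $x,y\in\cL_k$.} The space $\cL_0$ consists of all states
with $v>0$ and of part of the line $v=0$, namely the states with $u<0$ and the
$Q$-closed states with $u=0$. Products of elements of $\cL_0$ have $v>0$, and so
do their images under $\rho$ and $\eta$. The operator $Q$ preserves $v$, and it
preserves the chosen part of the line $v=0$ because $Q^2=0$. Finally, only the
$\cR$ components contribute to $\Tr xy$. They are $Q$-closed, hence $Q$-exact,
so the trace vanishes. For $\cL_1$ we exchange $u$ with $v$ and $Q$ with $\eta$.

Let $\cB$ be the space of smooth $\cA$-valued forms
\begin{equation}\label{B}
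x=x'(t)+dt\,x''(t),\qquad x'(0)\in\cL_0,\qquad x'(1)\in\cL_1 ,
\end{equation}
where $dt$ is odd and has ghost number one. The differential and the integral
are
\begin{equation}
\bd x=Dx'+dt\,(\dot x'-Dx''),\qquad \int x=\int_0^1dt\,\Tr x'' .
\end{equation}
By the claim just proved, $\cB$ is an associative algebra and $\bd$ is a
nilpotent derivation of it. The integral is graded cyclic and has ghost number
three. The pairing $\int xy$ is nondegenerate, as one sees by testing with forms
supported in the interior of the interval. For $x,y\in\cB$ we also have
\begin{equation}\label{stokes}
\int\bd(xy)=\Tr x'(1)y'(1)-\Tr x'(0)y'(0)=0 .
\end{equation}
Thus $\cB$ obeys the axioms of Witten's theory, although it has no unit.

The string field is an odd element $\bA=a(t)+dt\,\phi(t)$ of $\cB$, and its
action is (\ref{action}). In the classical theory $\bA$ has ghost number one. In
the BV theory we lift this restriction, assign spacetime ghost number $1-m$ to
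the coefficient of a state of ghost number $m$, and define the antibracket by
the pairing $\int xy$. In components,
\begin{equation}\label{comp}
S_D=\int_0^1dt\,\Tr\Big[\frac12\,a\dot a-\phi\,(Da+a^2)\Big].
\end{equation}
The curvature $\bF=\bd\bA+\bA^2$ belongs to $\cB$. Its components are
\begin{equation}\label{curv}
\bF=f+dt\,\theta,\qquad f=Da+a^2,\qquad \theta=\dot a-D\phi-[a,\phi].
\end{equation}
By (\ref{stokes}) the variation of the action has no boundary term,
\begin{equation}\label{var}
\delta S_D=-\int\delta\bA\,\bF=\int_0^1dt\,\Tr(\delta a\,\theta-\delta\phi\,f).
\end{equation}
Hence the antibracket $(S_D,S_D)$ is proportional to
\begin{equation}\label{CME}
\int\bF^2=\int\bd(\bA\,\bd\bA)+\frac23\int\bd(\bA\,\bA^2)+\int\bA^4=0 .
\end{equation}
The first two terms vanish by (\ref{stokes}) and the last one by cyclicity. So
\emph{$S_D$ solves the classical master equation.} In particular, the classical
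action is invariant under $\delta\bA=\bd\Lambda+[\bA,\Lambda]$ for
$\Lambda\in\cB$ of ghost number zero.

Next we find the spectrum. We claim that \emph{at every ghost number}
\begin{equation}\label{coh}
H(\cB,\bd)\cong H(\cA,D),
\end{equation}
\emph{and that for $\rho=0$ this is the cohomology of $Q$ in the small Hilbert
space at pictures $-1$ and $-\frac12$.}

First, $\cA/\cL_0$ has no $D$-cohomology. It contains only states with $v\le0$,
and $D$ is $Q$ plus terms that raise $v$. On each line of constant $v$ the
operator $Q$ has no cohomology. This includes the line $v=0$, where the complex
is $0\to\cR/(\cR\cap\ker Q)\to\cA_{2,-1/2}\to\cdots$. The component of a cocycle
with lowest $v$ is therefore of the form $Qy$, and subtracting $Dy$ raises the
lowest value of $v$. After finitely many steps nothing is left. In the same way
$\cA/\cL_1$ has no cohomology.

The evaluation $x\mapsto x'(0)$ is a chain map from $\cB$ onto $\cL_0$. Its
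kernel lies in the complex of all forms with $x'(0)=0$, which is contracted by
$x\mapsto\int_0^tx''$. The quotient of that complex by the kernel is
$\cA/\cL_1$. So the kernel has no cohomology, and
$H(\cB)\cong H(\cL_0)\cong H(\cA)$.

Now let $\rho=0$. Let $\mathcal P$ be the span of the pictures $p\le-\frac12$,
and let $\mathcal S$ be $\ker\eta$ at pictures $-1$ and $-\frac12$. The argument
above shows that $\cA/\mathcal P$ has no cohomology. If $x\in\mathcal P$ and
$Dx\in\mathcal S$, then in each sector the component of $x$ of lowest picture is
$\eta$-closed. If that picture is below $-1$, we write the component as $\eta y$
with $y\in\mathcal P$ and remove it by adding $Dy$. After finitely many steps
$x\in\mathcal S$. Hence $H(\cA,D)\cong H(\mathcal S,Q)$, as claimed.

\section{WZW-like form of the master action}\label{fourth}

We now eliminate the dependence on $t$ of all components outside $\cR$. On
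$\cA$-valued functions $y(t)$ define
\begin{equation}\label{J}
(Jy)(t)=\left\{\begin{array}{ll}
\int_0^ty &\text{on }\cN_1,\\[3pt]
-\int_t^1y &\text{on }\cN_0,\\[3pt]
\int_0^ty-t\int_0^1y &\text{on }\cV,\\[3pt]
\int_0^ty-\int_0^1(1-s)\,y(s)\,ds &\text{on }\cV^*,\\[3pt]
0 &\text{on }\cR .
\end{array}\right.
\end{equation}
Let $\cM$ be the space of functions that obey the boundary conditions in
(\ref{B}), have no $\cR$ component, and have a $\cV^*$ component of zero mean.
Let $\cK$ consist of the sums of a constant in $\cV$ and an arbitrary
$\cR$-valued function. Inspecting the five cases, we find that $J$ maps into
$\cM$ and
\begin{equation}\label{Jprop}
J\dot b=b\quad(b\in\cM),\qquad \ker J=\cK,\qquad y-\partial_tJy\in\cK .
\end{equation}
Moreover, $\cK$ is the annihilator of $\cM$ under $\int dt\,\Tr$.

Every string field can therefore be written uniquely as
\begin{equation}\label{split}
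a=\Phi^*+\psi(t)+b(t),\qquad \phi=\Phi+\psi^*(t)+\dot c(t),\qquad b,c\in\cM .
\end{equation}
Here $\Phi\in\cV$ and $\Phi^*\in\cV^*$ are constant. The fields $\psi,\psi^*$
take values in $\cR$, with $Q\psi(0)=0$ and $\eta\psi(1)=0$. The conjugate pair
$(b,\dot c)$ is orthogonal to the remaining field
$\varphi=\Phi^*+\psi+dt\,(\Phi+\psi^*)$. We set $c=0$ and eliminate $b$ by its
own equation of motion. At ghost number one, $c=0$ is a gauge condition that can
be reached order by order in the fields, because $\Lambda=-c$ gives
$\delta\phi=-\dot c+\cdots$.

By (\ref{var}) the equation for $b$ is $\theta\in\cK$, that is, $J\theta=0$. It
is linear in $a$:
\begin{equation}\label{a0}
a=a^{(0)}+J[a,\phi],\qquad a^{(0)}=\Phi^*+\psi+JD\phi,\qquad
\phi=\Phi+\psi^* .
\end{equation}
Its unique solution as a power series is
$a=\sum_{k\ge0}(-J\ad_\phi)^ka^{(0)}$, where $\ad_\phi=[\phi,\,\cdot\,]$. We
claim that \emph{the value of $S_D$ on this solution is}
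\begin{equation}\label{W}
\boxed{\;W_D=\int_0^1dt\,\Tr\Big[\frac12\,a^{(0)}\dot a^{(0)}-a^{(0)}D\phi
+\frac12\sum_{k\ge0}a^{(0)}\,\ad_\phi(-J\ad_\phi)^ka^{(0)}\Big]\;}
\end{equation}
\emph{and that $W_D$ solves the classical master equation for the field
$\varphi$.}

To obtain (\ref{W}), put $a=a^{(0)}+e$ in (\ref{comp}), with $e=J[a,\phi]\in\cM$.
We use $\Tr\phi Da=\Tr aD\phi$ and $\Tr\phi a^2=\frac12\Tr a[a,\phi]$. The part
of the quadratic action linear in $e$ is $\int dt\,\Tr e(\dot a^{(0)}-D\phi)$,
which vanishes because $\dot a^{(0)}-D\phi\in\cK$. Since
$\dot e-[a,\phi]\in\cK$, the term $\frac12\int dt\,\Tr e\dot e$ equals
$\frac12\int dt\,\Tr e[a,\phi]$. Adding the cubic term leaves
$-\frac12\int dt\,\Tr a^{(0)}[a,\phi]$, which is the series in (\ref{W}).

For the master equation, note that $\theta\in\cK$, so $\delta b$ drops out of
(\ref{var}). Denoting the components of $f$ by subscripts, we get
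\begin{equation}
\delta W_D=-\int\delta\varphi\,\hat\bF,\qquad
\hat\bF=\int_0^1ds\,f_{\cV^*}(s)+f_\cR(t)+dt\,\theta .
\end{equation}
The function $f_\cR$ obeys the same boundary conditions as $\psi$, because
$\bF\in\cB$. So $\hat\bF$ lies in the space of the fields $\varphi$, and
$(W_D,W_D)$ is proportional to $\int\hat\bF^2$. Using $\theta\in\cK$ once more,
and then (\ref{CME}), we find
\begin{equation}
\int\hat\bF^2=2\int_0^1dt\,\Tr\theta f=\int\bF^2=0 .
\end{equation}

Let us identify the classical part of $W_D$. Take $a$ of ghost number one and
$\phi=g^{-1}\dot g$ of ghost and picture number zero, with $g(0)=1$. The
components $a_p$ of picture $p\ge0$ vanish at $t=0$, and those with $p\le-1$
vanish at $t=1$. For $p\ne0,-\frac12,-1$ the equation $\theta_p=0$ is
$\dot a_p=[a_p,\phi]$, so $a_p=0$. The component $a_{-1}$ enters (\ref{comp})
linearly and imposes $\dot a_0=Q\phi+[a_0,\phi]$, whose solution is
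$a_0=g^{-1}Qg$. With $a_{-1/2}=\psi$, what remains is
\begin{equation}\label{I}
I_D[g,\psi]=\int_0^1dt\,\Tr\Big[\phi\,\eta(g^{-1}Qg)+\frac12\,\psi\dot\psi
-\phi\,(\rho\psi+\psi^2)\Big].
\end{equation}
The only subspace of $\cV$ with ghost number zero is $\cA_{0,0}$. Hence
\emph{$W_D$ with ghosts and antifields set to zero is $I_D[e^{t\Phi},\psi]$.} If
$\bF=0$ as well, then $f(1)=0$ is precisely (\ref{eom}) for $g(1)$ and
$\psi(1)$. Every perturbative solution of the cubic theory is thus gauge
equivalent to a solution of (\ref{eom}).

Consider now the NS sector with $\rho=0$. The fields in $\cV$ are $\Phi_{-n,m}$
with $0\le m\le n$, and the antifields in $\cV^*$ are $\Phi^*_{n+1,-m}$ with
$1\le m\le n$. This is the minimal set of \cite{KOSTZ}. We have
\begin{equation}
a^{(0)}=\Phi^*+t\,(Q\Phi)_{\cN_1}+(1-t)\,(\eta\Phi)_{\cN_0},
\end{equation}
and the quadratic part of (\ref{W}) is
\begin{equation}
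-\frac12\Tr\Phi_{0,0}\,Q\eta\,\Phi_{0,0}-\Tr\Phi^*(Q-\eta)\Phi .
\end{equation}
Up to signs and normalization of the components, this is the free master action
of \cite{KOSTZ}. The classical part is (\ref{WZW}) by (\ref{I}). So
\emph{(\ref{W}) is a minimal master action for Berkovits' theory to all orders,
and it is at most quadratic in the antifields $\Phi^*$.} Each vertex is a finite
sum of terms built from $Q$, $\eta$ and the star product, with rational
coefficients. As a check, for $\Phi=\Phi_{0,0}$ and $\Phi^*=0$ the terms $k=0$
and $k=1$ give
\begin{equation}
-\frac16\Tr\Phi\{Q\Phi,\eta\Phi\}+\frac1{24}\Tr Q\Phi\,[\Phi,[\Phi,\eta\Phi]],
\end{equation}
which are the known cubic and quartic vertices \cite{KO}.

We turn to the Ramond sector, still with $\rho=0$. In terms of
$\chi(t)=g(t)\psi(t)g(t)^{-1}$ the action (\ref{I}) becomes
\begin{equation}\label{chi}
I_D=S_{\rm WZW}+\frac12\int_0^1dt\,\Tr\chi\dot\chi,\qquad
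Q\chi(0)=0,\qquad D_\eta\chi(1)=0 .
\end{equation}
The two sectors interact only through the boundary condition at $t=1$. We claim
that \emph{in the original background (\ref{chi}) reduces to (\ref{KO}) after we
impose the constraint of a Lagrange multiplier and partially fix the gauge.} As
in \cite{KO}, $F$ is understood as a power series.

Write $\chi=\Psi+\pi$ with $\Psi=\eta\Xi\chi$ and $\pi=\Xi\eta\chi$. The trace
vanishes on pairs from $\ker\eta$, and by (\ref{Xi}) also on pairs from
${\rm im}\,\Xi$. The Ramond term is therefore
\begin{equation}
\int_0^1dt\,\Tr\pi\dot\Psi+\frac12\Tr\Psi\pi\,\Big|_{t=0}^{t=1},
\end{equation}
and $\pi(t)$ imposes $\dot\Psi=0$. Let $\chi_0,\chi_1$ be the endpoint values of
$\chi$. The boundary conditions give $\chi_0=Q\beta$ with
$\beta\in\cA_{0,-1/2}$, and $F^{-1}\chi_1=\eta\Xi\chi_1=\Psi$. Since
$\chi_1-\chi_0\in{\rm im}\,\Xi$, the action on the constraint surface is
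\begin{equation}\label{red}
I=S_{\rm WZW}+\frac12\Tr\chi_0\chi_1,\qquad
\Psi=\eta\Xi\chi_0,\qquad \chi_1=F\Psi .
\end{equation}

We vary (\ref{red}). At fixed $g$, the relations
$\Tr(\chi_1-\chi_0)\,\delta(\chi_1-\chi_0)=0$ and $\Tr\chi_k\delta\chi_k=0$ give
$\Tr\chi_0\delta\chi_1=\Tr\delta\chi_0\,\chi_1$. At fixed $\chi_0$ we have
$\delta\chi_1\in{\rm im}\,\Xi$, so $\Tr\chi_0\delta\chi_1=\Tr\chi_1\delta\chi_1$.
Since $g^{-1}\chi_1g$ stays in $\ker\eta$, this equals
$\Tr\chi_1[A_\delta,\chi_1]=-2\Tr A_\delta\chi_1^2$. Altogether,
\begin{equation}\label{varred}
\delta I=-\Tr A_\delta(QA_\eta+\chi_1^2)+\Tr(Q\delta\beta)\,\chi_1 .
\end{equation}
The stationary points obey (\ref{eom}) with $\psi=g^{-1}\chi_1g$, so no equation
has been lost. From (\ref{varred}) and $\{Q,D_\eta\}=-[QA_\eta,\,\cdot\,]$ we
see that $I$ is invariant under
\begin{equation}
\delta\beta=D_\eta\mu,\qquad A_\delta=-\{\chi_1,\mu\},\qquad
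\mu\in\cA_{-1,1/2}.
\end{equation}
Because $\delta\beta=\eta\mu+\cdots$, we can remove the part $\eta\Xi\beta$ of
$\beta$ order by order. Then $\beta=\Xi\hat\Psi$ with $\hat\Psi=\eta\beta$, and
\begin{equation}
\chi_0=X\hat\Psi-\Xi Q\hat\Psi,\qquad \Psi=X\hat\Psi .
\end{equation}
Thus $\Psi$ runs over the restricted space of \cite{KO}. At $g=1$ the Ramond
term in (\ref{red}) is
\begin{equation}
\frac12\Tr\chi_0\Psi=-\frac12\sm{X\hat\Psi,Q\hat\Psi}=-\frac12\sm{\Psi,YQ\Psi},
\end{equation}
where we used $XYX=X$. Integrating (\ref{varred}) along $g(t)$ at fixed $\beta$
now gives exactly (\ref{KO}).

\section{Master action for fluctuations around a solution}\label{fifth}

Let $D$ be any background and let $(g_s,\psi_s)$ solve (\ref{eom}). Let $g_s(t)$
be a smooth path of invertible fields in $\cA_{0,0}$ from $1$ to $g_s$; such a
path is already needed to define (\ref{WZW}). We do not assume that the solution
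is small. Put
\begin{equation}\label{As}
A=g_s^{-1}Qg_s,\qquad G(t)=g_s^{-1}g_s(t),\qquad
\bA_s=G^{-1}\bd G+G^{-1}(A+\psi_s)G .
\end{equation}
The curvature of $\bA_s$ is the left side of (\ref{eom}) conjugated by $G$, so
it vanishes.

We must check that $\bA_s\in\cB$. Its zero-form part $a$ has pictures $0$,
$-\frac12$ and $-1$. At $t=1$ we have $G=1$, so $a=A+\psi_s$. This lies in
$\cL_1$, because the component of (\ref{eom}) at picture $-\frac32$ is
$\eta\psi_s=0$. The picture zero component of $a$ is $g_s(t)^{-1}Qg_s(t)$, which
vanishes at $t=0$. The equation $f(0)=0$ at picture $-\frac12$ then says
$Qa_{-1/2}(0)=0$, so $a(0)\in\cL_0$.

Now write a general BV string field as $\bA=\bA_s+y$ with $y\in\cB$. By
(\ref{stokes}) and the vanishing of the curvature,
\begin{equation}\label{shift}
S_D[\bA_s+y]=S_D[\bA_s]
-\int\Big(\frac12\,y\,(\bd y+[\bA_s,y])+\frac13\,y^3\Big).
\end{equation}
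So far the calculation is the same as for the bosonic string. The new kinetic
operator depends on $t$, however, and so is not yet of the form (\ref{action}).
We remove this dependence by setting $y=G^{-1}\tilde\bA G$. Then
\begin{equation}\label{conj}
\bd y+[\bA_s,y]=G^{-1}\big(dt\,\partial_t\tilde\bA+\tilde D\tilde\bA\big)G ,
\end{equation}
where
\begin{equation}\label{new}
\tilde D=\tilde Q+\tilde\rho-\eta,\qquad
\tilde Q=Q+[A,\,\cdot\,],\qquad \tilde\rho=\rho+[\psi_s,\,\cdot\,].
\end{equation}

The boundary conditions also have to match. Conjugation by $G$ preserves ghost
and picture number, and hence the five subspaces of section \ref{third}. At
$t=1$ nothing changes. At $t=0$ the field $\tilde\bA$ takes values in
$g_s^{-1}\cL_0\,g_s$. Since
\begin{equation}\label{Qconj}
\tilde Qx=g_s^{-1}\,Q(g_sxg_s^{-1})\,g_s ,
\end{equation}
this is the space $\cL_0$ of (\ref{L}) with $Q$ replaced by $\tilde Q$. So
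$\tilde\bA$ runs over exactly the algebra $\tilde\cB$ constructed from
$\tilde D$.

Finally we verify that $\tilde D$ obeys the axioms (\ref{D}). It differs from
$D$ by an inner derivation, so it is a derivation and $\Tr\tilde Dx=0$. Its
square is the commutator with the left side of (\ref{eom}), which vanishes. The
operator $\tilde Q$ has no cohomology by (\ref{Qconj}), and $\eta$ is unchanged.

Inserting (\ref{conj}) in (\ref{shift}) and using cyclicity, we obtain the
result announced in (\ref{main}). \emph{The operator $\tilde D$ is again a
background. The map $\tilde\bA\mapsto\bA_s+G^{-1}\tilde\bA G$ is a bijection
between the two spaces of BV fields, it preserves the antibracket, and}
\begin{equation}\label{main2}
\boxed{\;S_D[\bA_s+G^{-1}\tilde\bA G]=S_D[\bA_s]+S_{\tilde D}[\tilde\bA]\;}
\end{equation}
The antibracket is preserved because the map is affine and conjugation preserves
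$\int xy$.

Sections \ref{third} and \ref{fourth} treated a general background up to
(\ref{I}), so those results apply to $\tilde D$. The spectrum around the
solution is $H(\cA,\tilde D)$, and the WZW-like master action for the
fluctuations is $W_{\tilde D}$, given by (\ref{W}) with the same operator $J$.

The classical action (\ref{I}) obeys an exact identity of its own. Take a path
$h(t)$ with $h(0)=1$ and put
$\tilde\bA=h^{-1}\tilde Qh+\psi+dt\,h^{-1}\dot h$. For $g(t)=g_sh(t)G(t)$, the
picture zero part of $\bA$ is then $g^{-1}Qg+dt\,g^{-1}\dot g$. On such fields
the action does not depend on $a_{-1}$. Writing $\psi_s(t)$ for the picture
$-\frac12$ component of $\bA_s$, we find from (\ref{main2})
\begin{equation}\label{Ishift}
I_D\big[g_shG,\ \psi_s(t)+G^{-1}\psi G\big]
=I_D\big[g_s(t),\psi_s(t)\big]+I_{\tilde D}[h,\psi].
\end{equation}
Note that $g(1)=g_sh(1)$. For $\rho=\psi_s=\psi=0$ this is the statement of
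\cite{Kluson}.

Let us comment on the role of $\tilde\rho$. Starting from the original
background, (\ref{alg}) gives
\begin{equation}
\{\tilde Q,\eta_0\}=[\psi_s^2,\,\cdot\,].
\end{equation}
In \cite{Kluson} the equation of motion was needed precisely to make this
anticommutator vanish. With a Ramond background it need not vanish, and then
$\tilde Q$ and $\eta_0$ alone do not obey the axioms of Berkovits' theory. The
structure that survives every shift is the triple in (\ref{D}). In the classical
action (\ref{I}) the Ramond background appears explicitly in the single term
$-\Tr\phi\,\tilde\rho\psi$.

As an application, consider the tachyon vacuum of \cite{Erler} on a non-BPS
D-brane, with the internal Chan-Paton factors included in $\cA$. It has
$\psi_s=0$ and $A=c-(Q_Bc)\frac{B}{1+K}$. The field $\alpha=\frac{B}{1+K}$ lies
in the small Hilbert space and obeys $\tilde Q\alpha=1$ \cite{ES}. Hence
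$\tilde D(\alpha x)+\alpha\tilde Dx=x$ for all $x\in\cA$. By (\ref{coh}), the
kinetic operator of the master action has no cohomology there, in either sector
and at any ghost number. We did not need to know whether the operator $F$ of
(\ref{KO}) exists at this solution.

\section{Conclusion}\label{sixth}

We have shown that the form invariance found in \cite{Kluson} extends to the
complete open superstring field theory. It holds for both sectors, for
backgrounds with a Ramond component, and for the whole classical master action.
The reason is that the theory is cubic once the string field is allowed to
depend on the WZW parameter and to carry all pictures. The same formulation gave
the Ramond action (\ref{chi}), which has no picture changing operator, and the
minimal master action (\ref{W}) for Berkovits' theory.

The results follow from the axioms of section \ref{second}, and their scope is
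limited accordingly. The identities (\ref{main2}) and (\ref{Ishift}) involve no
infinite sums. The action $W_D$ and the comparison with \cite{KO} are statements
about formal power series, and in $W_D$ the fields $\psi$ and $\psi^*$ still
depend on $t$. We have shown that every solution of (\ref{eom}) connected to the
identity solves the cubic theory. The converse was shown for $\phi=g^{-1}\dot g$
of picture zero, and otherwise only in perturbation theory around such
solutions. We have not studied reality conditions or the quantum master
equation.

It would be interesting to know whether the cubic theory has further
nonperturbative solutions, and whether the intertwining solutions of \cite{EM}
can be constructed in $\cB$. Together with (\ref{main2}), the latter would be a
step towards background independence of the open superstring.

\end{document}
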